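\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\bias}{bias}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\me}{{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1\right\vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A Conjecture on Affine Dispersers]{On a Conjecture of Ben-Sasson and
Kopparty Concerning Affine Dispersers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Sasson and Kopparty conjectured that the function
$\trace(ax^{1+p+\cdots+p^k})$ on $\F_{p^n}$ is an affine disperser, and even
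an affine extractor with exponentially small error, for dimension
$n/k+O(1)$, apart from subspaces that come from subfields. This was known
for $k\le2$ and in part for $k=3$. We prove it for all $p$ and $k$ when $n$
is prime, or more generally has no small prime factor, and we lower the
dimension to $(\frac1{k+1}+\eps)n$. For other $n$ we show that the conjecture
can fail. Our result is a case of an estimate of Weyl type that holds in
every characteristic: for $n$ as above, if $P$ has few terms or moderate
degree and $\trace(P)$ has algebraic degree $t\ge2$, then $\trace(P)$ has
exponentially small bias on every affine subspace of dimension at least
$(\frac1t+\eps)n$. The constant $\frac1t$ in this estimate is best possible.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Let $p$ be a prime, let $K=\F_{p^n}$, and let $\trace$ be the trace from $K$
to $\F_p$. Subspaces of $K$ and their dimensions are taken over $\F_p$. A
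function $f:K\to\F_p$ is an \emph{affine disperser for dimension $d$} if it is
nonconstant on every affine subspace $A$ of dimension at least $d$. A function
$f:K\to\F_p^m$ is an \emph{affine extractor for dimension $d$ with error
$\delta$} if, for every such $A$ and for $x$ uniform in $A$, the distribution
of $f(x)$ is within statistical distance $\delta$ of the uniform one. The
\emph{weight} of an integer $e\ge0$ is the sum of its digits in base $p$. Every
$f:K\to\F_p$ is given by a unique polynomial in $K[x]$ of degree less than
$p^n$, and the largest weight of an exponent in that polynomial is the
\emph{algebraic degree} of $f$. It equals the degree of $f$ as a reduced
polynomial in $n$ coordinates over $\F_p$.

Affine dispersers and extractors are basic objects in pseudorandomness, and
they are used to prove lower bounds for Boolean circuits \cite{LY}. Bourgain
\cite{Bou07} constructed extractors with exponentially small error for
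dimension $\eps n$. Later constructions reach sublinear dimension, with various
errors; see \cite{Li23}, \cite{LZ} and the references there. These functions
are assembled in several stages to suit their proofs. Much less is known about
the simplest candidates, the traces of monomials. For $k\ge1$ and $a\in K^*$
put
\[
f_k(x)=\trace\bigl(ax^{1+p+\cdots+p^k}\bigr).
\]
This function has algebraic degree $k+1$ when $n>k+1$. By studying the
coefficients of subspace polynomials, Ben-Sasson and Kopparty proved the
following.

\begin{theorem}[\cite{BK}]
\label{theorem:BK}
Let $n$ be prime. Then $f_2$ is an affine disperser for dimension
$\frac{2n}5+O(1)$, and $f_3$ is an affine disperser for dimension
$\frac n3+O(1)$.
\end{theorem}

They also showed that a cubic disperser is an extractor for a somewhat larger
dimension. For general $k$ they proposed their ``univariate conjecture'',
which we paraphrase as follows.

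\begin{conjecture}[\cite{BK}]
\label{conjecture:BK}
For each $p$ and $k$ there are constants $c$ and $\gamma>0$ such that the
following holds for large $n$. The function $f_k$ is a disperser, and moreover
an extractor with error $\me^{-\gamma n}$, for those affine subspaces of
dimension greater than $n/k+c$ which do not lie in an affine image of a proper
subfield of $K$.
\end{conjecture}

To our knowledge the disperser statement has remained open for all $k\ge4$,
and the extractor statement for all $k\ge3$. Cohen and Tal \cite{CT} extended
the passage from dispersers to extractors to every constant degree, but in
degree four or more their theorem needs a disperser for sublinear dimension.

The conjecture is a question about the character sums
\begin{equation}
\label{equation:sum}
\sum_{x\in A}\psi\bigl(\trace(P(x))\bigr),\qquad
\psi(y)=\exp(2\pi i y/p),
\end{equation}
where $P\in K[x]$. The Weil bound is useful only when $\dim A>n/2$. If $P$ has
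degree $t<p$, then $t$ differences turn $\trace(P)$ into a form
$\trace(cx_1\cdots x_t)$, and one can use results on products of subspaces or
sets. DeVos and Gabizon \cite{DG} applied the linear Kneser theorem of
\cite{HLX} to a related problem over large fields. Bourgain \cite{Bou10} and
Ostafe \cite{Ost} estimated (\ref{equation:sum}) by means of multilinear
exponential sums. Ostafe allows certain terms of large degree, but the
cancellation still comes from a polynomial of degree less than $p$. For $f_k$
the differences do not produce a product. When $p=2$, for instance, they
produce $\trace\bigl(a\det(x_j^{2^i})_{0\le i,j\le k}\bigr)$.

Our starting point is a paper on a different subject. To bound the degree of
Mathon's maximal arcs, Fiedler, Leung and Xiang \cite{FLX} studied when
$\trace(\sum a_ix^{2^i-1})$ can be constant on the nonzero points of a subspace
of $\F_{2^n}$ of dimension greater than $\frac n2+1$. They attach to the
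subspace a cyclic sequence of Frobenius conjugate vectors $\bv_i$. By shifting
dependence relations along this sequence, they find a nonzero Moore determinant
whose indices have prescribed gaps \cite[Theorem~2.4]{FLX}. The gaps then
isolate a single coefficient of the polynomial. We follow this plan, but we
replace their one index set by $t$ index sets which nearly cover the cycle and
which consist of few intervals. This takes the method from dimension $n/2$ down
to dimension $n/t$. It also isolates linearly many coefficients at once, which
gives an exponentially small bias.

Here is an outline of the results. In Section~\ref{section:forms} we bound the
bias of multilinear forms on subspaces of $K$. In Section~\ref{section:sums} we
deduce that (\ref{equation:sum}) is at most $p^{-\gamma n}\abs A$ in absolute
value whenever $\dim A\ge(\frac1t+\eps)n$. Here $n$ has no small prime factor,
$t\ge2$ is the algebraic degree of $\trace(P)$, and $P$ either has boundedly
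many terms or has degree less than $p^{\gamma n}$
(Theorem~\ref{theorem:weyl}). It follows that for such $n$, and in particular
for all large primes $n$, Conjecture~\ref{conjecture:BK} holds for all $p$ and
$k$, with $(\frac1{k+1}+\eps)n$ in place of $n/k+c$. For prime $n$ and fixed $k$
we show that $f_k$ is a disperser already for dimension
$\frac n{k+1}+O(n^{2/3}\log^2n)$ (Theorem~\ref{theorem:fk}). Thus the constants
$\frac25$ and $\frac13$ of Theorem~\ref{theorem:BK} become $\frac13$ and
$\frac14$. These are the values that Ben-Sasson and Kopparty expected, although
they hoped for a remainder $O(1)$, which we do not obtain. Finally,
Example~\ref{example:kummer} shows that $\frac1{k+1}$ is the best constant valid
for all $p$, and that for every $k\ge4$ the conjecture is false for suitable $p$
and infinitely many composite $n$.

\section{The Bias of Multilinear Trace Forms on Subspaces}
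\label{section:forms}

For integers $a\le b$ we write $[a,b]$ for $\{a,a+1,\ldots,b\}$, and also for
its image in $\Z_n=\Z/n\Z$; if $a>b$ this set is empty. An $\F_p$-multilinear
form $T:K^t\to\F_p$ has \emph{width at most $h$} if, for some generator
$\sigma$ of the Galois group of $K/\F_p$ and some $c_\beta\in K$,
\begin{equation}
\label{equation:form}
T(x_1,\ldots,x_t)=\trace\Bigl(x_t\sum_{\beta\in[-h,h]^{t-1}}
c_\beta\,\sigma^{\beta_1}(x_1)\cdots\sigma^{\beta_{t-1}}(x_{t-1})\Bigr).
\end{equation}
For a subspace $U$ of $K$, let $\bias_U(T)$ be the mean of $\psi(T)$ over
$U^t$. Summing over $x_t$ first, we see that it is the proportion of
$(x_1,\ldots,x_{t-1})\in U^{t-1}$ for which $T(x_1,\ldots,x_{t-1},\cdot)$
vanishes on $U$. This section is devoted to the following bound.

\begin{theorem}
\label{theorem:bias}
Let $t\ge2$, $h\ge1$ and $0<N<n$ be integers, and let
$\lambda=\lceil\ln(n/N)\rceil$. Let $U$ be a subspace of $K$ of dimension $d$.
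Assume that every prime factor of $n$ is greater than $n/N$, and that
\begin{equation}
\label{equation:hypotheses}
N^3\ge100\,thn^2,\qquad d\ge\frac nt+66\,t\lambda^2N.
\end{equation}
Then every nonzero $t$-linear form $T$ of width at most $h$ satisfies
\[
\bias_U(T)\le\rho^{N/2},\qquad\text{where }
\rho=1-\Bigl(1-\frac1p\Bigr)^{t-1}.
\]
\end{theorem}

We keep these hypotheses throughout the section. They imply that
$200\le N\le n/132$. Fix $\sigma$ as in (\ref{equation:form}) and a basis
$\mu_1,\ldots,\mu_d$ of $U$, and put
\[
\bv_i=\bigl(\sigma^i(\mu_1),\ldots,\sigma^i(\mu_d)\bigr)\in K^d,
\qquad i\in\Z_n.
\]
These are the vectors of \cite{FLX}, except that we form them from $U$ itself
and not from its dual under the trace form. For $S\subseteq\Z_n$ let
$\Lambda(S)$ be the $K$-span of $\{\bv_i\mid i\in S\}$, and put
\[
r(S)=\dim_K\Lambda(S),\qquad r(S\mid W)=r(S\cup W)-r(W).
\]
We call $S$ \emph{independent} if $r(S)=\abs S$. The function $r$ is
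submodular, that is, $r(S\cup S')+r(S\cap S')\le r(S)+r(S')$. Applying $\sigma$
to each coordinate maps $\Lambda(S)$ onto $\Lambda(S+1)$, so $r$ is invariant
under translation. Also $r(\Z_n)=d$, because the matrix of conjugates of a basis
of $K$ is invertible. We recall the standard property of Moore determinants.

\begin{lemma}
\label{lemma:moore}
If $g$ is a unit of $\Z_n$, then $\{i,i+g,\ldots,i+(d-1)g\}$ is independent for
every $i$.
\end{lemma}

\begin{proof}
Let $V_m$ be the span of $\bv_i,\bv_{i+g},\ldots,\bv_{i+(m-1)g}$. If
$V_{m+1}=V_m$ with $m\ge1$, then $V_m$ is stable under $\sigma^g$. It then
contains all the vectors $\bv_j$, so $V_m=K^d$. Hence $\dim V_m=m$ for $m\le d$.
\end{proof}

The main ingredient in the proof of Theorem~\ref{theorem:bias} is the next
theorem, which takes the place of \cite[Theorem~2.4]{FLX}. We postpone its
proof until we have shown how it is used.

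\begin{theorem}
\label{theorem:cover}
There exist an interval $X=[1,\ell]$ with $N\le\ell<2N$ and sets
$W_1,\ldots,W_t\subseteq\Z_n$ such that
\begin{enumerate}
\item every $W_j$ contains $[-h,0]$, and for each $i\in\Z_n\setminus X$ some
$W_j$ contains $[i-h,i+h]$;
\item $\sum_{j=1}^t\bigl(\ell-r(X\mid W_j)\bigr)\le\frac N2-2h$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:bias}]
For $\by\in K^d$ let $\by(i)$ be the scalar product of $\by$ and $\bv_i$. Define
a $K$-multilinear form on $(K^d)^t$ by
\begin{equation}
\label{equation:extension}
\widetilde T(\by_1,\ldots,\by_t)=\sum_{i\in\Z_n}\sum_\beta
\sigma^i(c_\beta)\,\by_t(i)\prod_{j=1}^{t-1}\by_j(i+\beta_j).
\end{equation}
If $\by\in\F_p^d$ is the coordinate vector of $x\in U$, then
$\by(i)=\sigma^i(x)$. So $\widetilde T$ is the $K$-multilinear extension of the
restriction of $T$ to $U^t$. Let $\cZ$ be the set of
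$(\by_1,\ldots,\by_{t-1})\in(\F_p^d)^{t-1}$ for which
$\widetilde T(\by_1,\ldots,\by_{t-1},\cdot)$ vanishes on $\F_p^d$, and hence on
$K^d$. Then $\bias_U(T)=\abs\cZ/p^{(t-1)d}$.

Take $X$ and $W_1,\ldots,W_t$ from Theorem~\ref{theorem:cover}, and regard the
elements of $X$ as integers. Put
\begin{align*}
X_j&=\{x\in X\mid\bv_x\notin\Lambda(W_j\cup[1,x-1])\}\qquad(1\le j<t),\\
X_t&=\{x\in X\mid\bv_x\notin\Lambda(W_t\cup[x+1,\ell])\}.
\end{align*}
Then $\abs{X_j}=r(X\mid W_j)$ for all $j$. Let $\beta^*$ be the
lexicographically largest $\beta$ with $c_\beta\ne0$, and let
\[
\Omega=\{z\in X_t\mid z+\beta_j^*\in X_j\text{ for }1\le j<t\}.
\]
Among the integers of $[1+h,\ell-h]$, the condition involving $X_j$ excludes at
most $\ell-\abs{X_j}$. By part (2) of Theorem~\ref{theorem:cover},
\[
\abs\Omega\ge\ell-2h-\sum_{j=1}^t(\ell-\abs{X_j})\ge\frac N2.
\]
For each $z\in\Omega$ we can choose $\bw_{1,z},\ldots,\bw_{t,z}\in K^d$ such that
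\begin{align*}
\bw_{j,z}(z+\beta_j^*)&=1,&
\bw_{j,z}(i)&=0\ \text{ for }i\in W_j\cup[1,z+\beta_j^*-1]\qquad(j<t),\\
\bw_{t,z}(z)&=1,&
\bw_{t,z}(i)&=0\ \text{ for }i\in W_t\cup[z+1,\ell].
\end{align*}

{\bfseries Claim: the form is triangular on these vectors.} More precisely, let
$z_1,\ldots,z_{t-1},z\in\Omega$. Then
$\widetilde T(\bw_{1,z_1},\ldots,\bw_{t-1,z_{t-1}},\bw_{t,z})$ is zero if
$(z_1,\ldots,z_{t-1})$ is lexicographically greater than $(z,\ldots,z)$, and it
is nonzero if the two tuples are equal.

Suppose that the term $(i,\beta)$ of (\ref{equation:extension}) is nonzero for
these vectors. If $i\notin X$, then $[i-h,i+h]\subseteq W_j$ for some $j$, and
the factor coming from the $j$th vector vanishes. So $i\in X$. Since
$\bw_{t,z}(i)\ne0$, we have $i\le z$. For $j<t$ we have $i+\beta_j>-h$, and
$\bw_{j,z_j}$ vanishes on $[-h,z_j+\beta_j^*-1]$. Hence
$i+\beta_j\ge z_j+\beta_j^*$, and
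\[
z_j-z\le z_j-i\le\beta_j-\beta_j^*\qquad(1\le j<t).
\]
As $\beta-\beta^*$ is lexicographically at most $0$, so is
$(z_1-z,\ldots,z_{t-1}-z)$. If all $z_j$ are equal to $z$, the inequalities
force $\beta=\beta^*$ and $i=z$. The value of $\widetilde T$ is then
$\sigma^z(c_{\beta^*})\ne0$. This proves the claim.

{\bfseries Claim: \boldmath$\abs\cZ\le p^{(t-1)d}\rho^{\abs\Omega}$.} We use the
footprint bound (see \cite{GH}), in coordinates which need not be defined over
$\F_p$. For each $j<t$ the vectors $\bw_{j,z}$, $z\in\Omega$, are linearly
independent by their triangular shape. Extend them to a basis of $K^d$, and
write $\by_j$ in this basis. We obtain $(t-1)d$ coordinates in all. Call the
coefficient $\xi_{j,z}$ of $\bw_{j,z}$ a \emph{main} coordinate. Order the
coordinates so that the main ones are the largest, and so that
$\xi_{j,z}>\xi_{j',z'}$ if $j<j'$, or if $j=j'$ and $z>z'$. Order monomials first
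by total degree, then by degree in the main coordinates, and then
lexicographically. This is a monomial order.

For $z\in\Omega$, the polynomial
$\widetilde T(\by_1,\ldots,\by_{t-1},\bw_{t,z})$ vanishes on $\cZ$. It is linear
in each $\by_j$, so by the first claim its leading monomial is
$\xi_{1,z}\cdots\xi_{t-1,z}$. Next, any coordinate $\xi$ is a combination
$\sum_la_ly_l$ of the standard coordinates $y_l$, with $a_l\in K$. On $\cZ$ the
$y_l$ take values in $\F_p$, so $\xi^p-\sum_la_l^py_l$ vanishes on $\cZ$. The
leading monomial of this polynomial is $\xi^p$.

Every function $\cZ\to K$ is given by a polynomial. After division by the
polynomials just listed, it is a linear combination of monomials which have all
exponents less than $p$ and are divisible by none of the products
$\xi_{1,z}\cdots\xi_{t-1,z}$. These products involve disjoint sets of variables.
Each of them excludes $(p-1)^{t-1}$ of the $p^{t-1}$ choices of exponents for
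its variables. So the number of such monomials is
$p^{(t-1)d}\rho^{\abs\Omega}$, and the claim follows. Since
$\abs\Omega\ge N/2$, the theorem follows as well.
\end{proof}

It remains to prove Theorem~\ref{theorem:cover}. We need two lemmas. The first
is a Fourier argument of the kind used to rectify sumsets (compare \cite{GR}).
We write $mY$ for the $m$-fold sumset of $Y$, and $\|\theta\|$ for the distance
from $\theta$ to the nearest integer.

\begin{lemma}
\label{lemma:fourier}
Let $0\in Y\subseteq\Z_n$ and $\abs Y\ge N$. If $mY\ne\Z_n$ for
$m=33t\lambda^2$, then there is a nonzero $g\in\Z_n$ such that
$\|gy/n\|\le\frac1{4t}$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Put $u=11t\lambda$. Since $\abs{(u+1)Y}/\abs Y\le\me^\lambda$, there is
$s\in[1,u]$ such that $B=sY$ satisfies $\abs{B+Y}\le\me^{\lambda/u}\abs B$. We
have $(\lambda+2)u\le m$, so some $x\in\Z_n$ lies outside $(\lambda+2)B$. Let
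$\omega=\exp(2\pi i/n)$ and $\widehat B(g)=\sum_{b\in B}\omega^{gb}$. Then
$\sum_g\widehat B(g)^{\lambda+2}\omega^{-gx}=0$. Choose $g\ne0$ with
$|\widehat B(g)|$ maximal. By Parseval's identity,
\[
\abs B^{\lambda+2}\le|\widehat B(g)|^\lambda\,n\abs B.
\]
As $\abs B\ge\me^{-\lambda}n$, this gives $|\widehat B(g)|\ge\abs B/\me$. For
$y\in Y$, both $B$ and $B+y$ lie in $B+Y$. Therefore
\[
\abs{\omega^{gy}-1}\,|\widehat B(g)|\le\abs{(B+y)\,\triangle\,B}
\le2(\me^{\lambda/u}-1)\abs B\le\frac{4\lambda}u\abs B.
\]
Hence $4\|gy/n\|\le\abs{\omega^{gy}-1}\le\frac{4\me}{11t}<\frac1t$.
\end{proof}

The second lemma says that the condition of Edmonds \cite{Edm} for a partition
into $t$ independent sets holds modulo an interval. This is where the prime
factors of $n$ matter. The proof minimizes a submodular function, as in
Hamidoune's isoperimetric method \cite{Ham}, and the closure operation is
modeled on Hrushovski's \cite{Hru}.

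\begin{lemma}
\label{lemma:interval}
Let $X$ be an interval of length $\ell$, where $N\le\ell<2N$. Then
\[
t\,r(S)\ge\abs S+(t-1)\ell\qquad\text{for all }S\supseteq X.
\]
\end{lemma}

\begin{proof}
The function $\partial(S)=t\,r(S)-\abs S$ is submodular and invariant under
translation. For $B\subseteq\Z_n$, consider the supersets of $B$ on which
$\partial$ is smallest. By submodularity they are closed under unions. Let
$\overline B$ be the largest of them. Clearly
$\overline{\overline B}=\overline B$ and $\overline{B+x}=\overline B+x$ for
$x\in\Z_n$. If $B\subseteq C$, then $\overline B\cap\overline C\supseteq B$, and so
\[
\partial(\overline B\cup\overline C)\le\partial(\overline C)
+\partial(\overline B)-\partial(\overline B\cap\overline C)
\le\partial(\overline C).
\]
Thus $B\subseteq C$ implies $\overline B\subseteq\overline C$. For arbitrary $B$
and $C$ it follows that $\overline B+C\subseteq\overline{B+C}$. Using this twice,
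we obtain
\begin{equation}
\label{equation:sumset}
\overline B+\overline C\subseteq\overline{\overline B+C}\subseteq\overline{B+C}.
\end{equation}

We may assume that $X=[0,\ell-1]$. Let $Y=\overline X$ and $m=33t\lambda^2$. By
(\ref{equation:hypotheses}),
\[
\partial(mX)\le(t-1)\abs{mX}<2tmN\le td-n=\partial(\Z_n).
\]
So $\overline{mX}\ne\Z_n$, and $mY\ne\Z_n$ by (\ref{equation:sumset}). Take $g$
from Lemma~\ref{lemma:fourier}, represented by an integer with
$0<\abs g\le n/2$. The numbers $gx/n$, $0\le x<N$, all lie within $\frac18$ of an
integer. They start at $0$ and move in equal steps of size at most $\frac18$, so
they all lie in the real interval from $-\frac18$ to $\frac18$. Hence
$\abs g\le n/(8(N-1))\le n/N$, and $g$ is a unit of $\Z_n$.

The set $gY$ is contained in an interval of at most $\frac n{2t}+1\le d$
residues. So $Y$ is contained in a progression of length $d$ with difference
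$g^{-1}$, and it is independent by Lemma~\ref{lemma:moore}. For every
$S\supseteq X$ we conclude that
$\partial(S)\ge\partial(Y)=(t-1)\abs Y\ge(t-1)\ell$.
\end{proof}

By Lemma~\ref{lemma:interval} and Edmonds' theorem, $\Z_n\setminus X$ can be
split into $t$ sets that are independent modulo $X$. This is not enough for us,
since each maximal interval in such a set must be lengthened by $h$ at both
ends. We construct an approximate partition that depends monotonically on $X$,
and we shall see that monotonicity forces it to have few intervals. The
construction combines the fixed-point approach to stable matchings in matroids
\cite{Fle} with the levels used in push-relabel algorithms \cite{FM}.

\begin{proof}[Proof of Theorem~\ref{theorem:cover}]
Order $\Z_n$ as $1<2<\cdots<n$. For $S,B\subseteq\Z_n$ put
\[
\Gamma(S,B)=\bigl\{x\in S\mid\bv_x\in\Lambda(B\cup\{y\in S\mid y<x\})\bigr\}.
\]
This operation has the following properties.
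\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $S\cap B\subseteq\Gamma(S,B)\subseteq S$, and $\Gamma$ is increasing in
both arguments.
\item The set $G=S\setminus\Gamma(S,B)$ satisfies
$\abs G=r(G\mid B)=r(S\mid B)$.
\item If $S+1\subseteq S'$, $B+1\subseteq B'$ and $1\in S'\cap B'$, then
$\Gamma(S,B)+1\subseteq\Gamma(S',B')$.
\end{enumerate}
The first two are immediate. To see (c), let $x\in\Gamma(S,B)$. If $x<n$, apply
$\sigma$ to a relation which expresses $\bv_x$, as in \cite[Lemma~2.5]{FLX}. If
$x=n$, then $x+1=1$ in $\Z_n$, and (a) applies.

Let $\kappa=\lceil4n/N\rceil$ and $L=t\kappa$. For each $\ell\in[N,2N]$ we run the
following process. Start with $F_0=\Z_n$ and $F_s=[1,\ell]$ for all $s\ge1$. In
each round, replace $F_{s+1}$ by $\Gamma(F_s,F_{s+t})$, simultaneously for all
$0\le s<L$. By (a) the first round removes no element from any set, and then by
monotonicity no later round does. So the sets stabilize. Their final values
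$F_s=F_s(\ell)$ satisfy
\begin{gather}
\label{equation:fixed}
F_{s+1}=\Gamma(F_s,F_{s+t})\qquad(0\le s<L),\\
\Z_n=F_0\supseteq F_1\supseteq\cdots\supseteq F_L\supseteq
F_{L+1}=F_{L+2}=\cdots=[1,\ell].\nonumber
\end{gather}
For $S\subseteq\Z_n$ let $b(S)=\abs{(S+1)\setminus S}$. If $S\ne\Z_n$, this is the
number of maximal cyclic intervals in $S$.

{\bfseries Claim: \boldmath$\sum_{s=1}^{L+1}b(F_s(\ell))\le6tn^2/N^2$ for some
$\ell\in[N,2N-1]$.} Run the processes for $\ell$ and $\ell+1$ side by side. The
inclusions
\[
F_s(\ell)\cup(F_s(\ell)+1)\subseteq F_s(\ell+1)\qquad(s\ge0)
\]
hold at the start, and by (a) and (c) they are preserved in every round. Hence
$b(F_s(\ell))\le\abs{F_s(\ell+1)}-\abs{F_s(\ell)}$. Summing over
$\ell\in[N,2N-1]$ and $s\in[1,L+1]$ gives a total of at most $(L+1)n$. Since
$L+1\le6tn/N$, the claim follows.

Fix such an $\ell$ and let $X=[1,\ell]$. Note that $r(X)=\ell$ by
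Lemma~\ref{lemma:moore}. The sets $G_s=F_s\setminus F_{s+1}$, $0\le s\le L$,
partition $\Z_n\setminus X$. Put $\nu=\abs{G_L}-r(G_L\mid X)\ge0$. By (b) and
(\ref{equation:fixed}),
\begin{equation}
\label{equation:levels}
r(G_s\mid F_{s+t})=r(F_s)-r(F_{s+t})=
\begin{cases}
\abs{G_s}&\text{if }s<L,\\
\abs{G_L}-\nu&\text{if }s=L.
\end{cases}
\end{equation}

{\bfseries Claim: \boldmath$\nu\le N/4$.} Let $0\le a<L$. We sum
(\ref{equation:levels}) over $a\le s\le L$ and apply Lemma~\ref{lemma:interval}
to $F_{a+t}$. This gives
\[
\abs{F_a}-\ell=\nu+\sum_{s=a}^{a+t-1}r(F_s)-t\ell
\ge\nu+t\,r(F_{a+t})-t\ell\ge\nu+\abs{F_{a+t}}-\ell.
\]
So $\nu\le\abs{F_a}-\abs{F_{a+t}}$. Adding these inequalities for
$a=0,t,\ldots,(\kappa-1)t$, we get $\kappa\nu\le n$, as claimed.

For $1\le j\le t$ let $Z_j$ be the union of the $G_s$ with $s\equiv j\pmod t$, and
put
\[
W_j=(Z_j+[-h,h])\cup[-h,0].
\]
Part (1) of the theorem holds because the $Z_j$ cover $\Z_n\setminus X$. To prove
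part (2), adjoin the pieces $G_s$ of $Z_j$ to $X$ in decreasing order of $s$.
Everything that precedes $G_s$ lies in $F_{s+t}$, so $G_s$ raises the rank by at
least $r(G_s\mid F_{s+t})$. By (\ref{equation:levels}),
\[
\sum_{j=1}^t\bigl(\ell+\abs{Z_j}-r(X\cup Z_j)\bigr)\le\nu\le\frac N4.
\]
If $x\in Z_j$ and $x+1\notin Z_j$, then one of $F_1,\ldots,F_{L+1}$ contains
exactly one of $x$ and $x+1$. For a given $F_s$ there are $2b(F_s)$ such $x$. The
$Z_j$ are disjoint, so the first claim gives $\sum_jb(Z_j)\le12tn^2/N^2$. Finally,
\[
r(X\mid W_j)\ge r(X\cup Z_j)-\abs{W_j},\qquad
\abs{W_j}\le\abs{Z_j}+2h\,b(Z_j)+h+1.
\]
Since $t(h+1)+2h\le3th\le thn^2/N^2$, we conclude from
(\ref{equation:hypotheses}) that
\[
2h+\sum_{j=1}^t\bigl(\ell-r(X\mid W_j)\bigr)
\le\frac N4+\frac{25\,thn^2}{N^2}\le\frac N2.\qedhere
\]
\end{proof}

\section{Character Sums over Affine Subspaces and the Functions $f_k$}
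\label{section:sums}

We now turn to the sums (\ref{equation:sum}). The next theorem is an analogue
for subspaces of Weyl's inequality, which gives cancellation in sums of degree
$t$ modulo a prime $q$ over intervals of length $q^{1/t+\eps}$.

\begin{theorem}
\label{theorem:weyl}
Let $t\ge2$ and $M\ge1$ be integers, and let $\eps>0$. There exist
$\gamma=\gamma(t,\eps)>0$ and $n_0=n_0(t,M,\eps)$ with the following property.
Let $p$ be any prime, and let $n>1$ have no prime factor less than or equal to
$n_0$. Suppose that $P\in K[x]$ has degree less than $p^{\gamma n}$ or has at most
$M$ terms, and that $\trace(P)$ has algebraic degree $t$. Then
\[
\Bigl|\sum_{x\in A}\psi\bigl(\trace(P(x))\bigr)\Bigr|\le p^{-\gamma n}\abs A
\]
for every affine subspace $A$ of $K$ of dimension at least $(\frac1t+\eps)n$.
\end{theorem}

Reducing $P$ modulo $x^{p^n}-x$ does not increase its degree or its number of
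terms, so we assume that $\deg P<p^n$. Let $I(P)\subseteq[0,n-1]$ be the set of
positions at which some exponent of weight $t$ in $P$ has a nonzero digit. The
following lemma is the usual differencing step.

\begin{lemma}
\label{lemma:difference}
Let $f=\trace(P)$ have algebraic degree $t\ge2$. Suppose that $\sigma$ generates
the Galois group of $K/\F_p$, and that each map $x\mapsto x^{p^i}$ with
$i\in I(P)$ equals $\sigma^{i'}$ for an integer $i'$, where any two of the $i'$
differ by at most $h$. Then there is a nonzero $t$-linear form $T$ of width at
most $h$ such that, for every coset $A$ of every subspace $U$,
\[
\Bigl|\frac1{\abs A}\sum_{x\in A}\psi(f(x))\Bigr|^{2^t}\le\bias_U(T).
\]
\end{lemma}

\begin{proof}
Write $P=\sum_wP_w$, where $P_w$ collects the terms whose exponents have weight
$w$. Taking $p$th powers modulo $x^{p^n}-x$ permutes the digits of an exponent
cyclically. So the reduced form of $\trace(P_w)$ involves only exponents of
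weight $w$, and $\trace(P_w)=0$ for $w>t$.

Put $D_yf(x)=f(x+y)-f(x)$ and $T(x_1,\ldots,x_t)=D_{x_1}\cdots D_{x_t}f$. The
parts with $w<t$ contribute nothing to $T$. A term $cx^e$ of $P_t$, with
$e=p^{i_1}+\cdots+p^{i_t}$ and all $i_l\in I(P)$, contributes
\[
\sum_{\tau\in S_t}\trace\Bigl(c\prod_{j=1}^t\sigma^{i'_{\tau(j)}}(x_j)\Bigr).
\]
In each summand we apply $\sigma^{-i'_{\tau(t)}}$ inside the trace. This shows that
$T$ has width at most $h$. To see that $T\ne0$, write $f$ in coordinates over
$\F_p$ and pick a monomial $\prod_ly_l^{e_l}$ of degree $t$ that occurs in it,
where all $e_l<p$. Differencing $e_l$ times along the $l$th basis vector, for each
$l$, gives its coefficient multiplied by $\prod_le_l!$, which is nonzero.

Finally, $t$ applications of the Cauchy--Schwarz inequality bound the left side of
the asserted inequality by the mean of $\psi(D_{x_1}\cdots D_{x_t}f(x))$ over
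$x\in A$ and $x_1,\ldots,x_t\in U$. This mean is $\bias_U(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:weyl}]
Choose $\alpha\in(0,\frac12)$ such that
$66t\alpha\lceil\ln(2/\alpha)\rceil^2\le\eps$, and put
\[
\eta=\frac{\alpha^3}{800t},\quad
\gamma=\min\Bigl\{\eta,\frac\alpha{4^{t+1}t}\Bigr\},\quad
R=\Bigl\lceil\frac2\eta\Bigr\rceil,\quad n_0=R^{Mt}.
\]
Let $N=\lfloor\alpha n\rfloor$ and $h=\lfloor\eta n\rfloor$. Since $n>n_0$, we have
$h\ge1$ and $N\ge\alpha n/2$, and therefore $n/N\le2/\alpha\le n_0$. The
hypotheses of Theorem~\ref{theorem:bias} now hold for every $d\ge(\frac1t+\eps)n$.

Next we check the hypothesis of Lemma~\ref{lemma:difference}. If
$\deg P<p^{\gamma n}$, then $I(P)\subseteq[0,h]$, and we take $\sigma(x)=x^p$. If
$P$ has at most $M$ terms, then $\abs{I(P)}\le Mt$. By Dirichlet's approximation
theorem there is $g\in[1,n_0]$ with $\|gi/n\|\le1/R$ for all $i\in I(P)$. This $g$
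is prime to $n$, so there is a generator $\sigma$ with $\sigma^g(x)=x^p$. We can
then choose $i'\equiv gi\pmod n$ with $\abs{i'}\le\eta n/2$.

In both cases, Lemma~\ref{lemma:difference} and Theorem~\ref{theorem:bias} bound the
sum by $\rho^{N/2^{t+1}}\abs A$. If $p\ge t^2$, then $\rho\le(t-1)/p\le p^{-1/2}$.
If $p<t^2$, then $\ln p\le2t$ and $\rho\le1-2^{1-t}\le\exp(-2^{1-t})$. So
$\rho\le p^{-1/(2^tt)}$ for all $p$, and $\rho^{N/2^{t+1}}\le p^{-\gamma n}$.
\end{proof}

Specializing to a single monomial, we obtain our result on
Conjecture~\ref{conjecture:BK}.

\begin{theorem}
\label{theorem:fk}
Let $p$ be any prime, let $k\ge1$, and let $a\in K^*$.
\begin{enumerate}
\item For every $\eps>0$ there exist $\gamma>0$ and $n_0$, depending only on $k$
and $\eps$, such that the following holds when $n>1$ has no prime factor less than
or equal to $n_0$. The function $f_k$ is an affine extractor for dimension
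$(\frac1{k+1}+\eps)n$ with error $p^{-\gamma n}$. So is
$x\mapsto\Pi(x^{1+p+\cdots+p^k})$, for every surjective linear map
$\Pi:K\to\F_p^m$ with $m\le\gamma n$.
\item If $n$ is prime, then $f_k$ is an affine disperser for dimension
\[
\frac n{k+1}+1600\,(k+1)^{5/3}\,n^{2/3}\ln^2n.
\]
\end{enumerate}
In particular, Conjecture~\ref{conjecture:BK} holds, with $c=0$, for all $n$ whose
prime factors are sufficiently large in terms of $k$.
\end{theorem}

\begin{proof}
Put $t=k+1$ and $e=1+p+\cdots+p^k$. If $n>t$, the $n$ cyclic shifts of the digits of
$e$ are distinct. So $\trace(cx^e)$ has algebraic degree $t$ for every $c\in K^*$.

(1) Let $2\gamma$ be the constant of Theorem~\ref{theorem:weyl}. Take $n_0$ from that
theorem with $M=1$, enlarged so that $n_0\ge t$ and $\gamma n_0\ge1$. Every
nontrivial character of $\F_p^m$, composed with $\Pi$, has the form
$y\mapsto\psi(\trace(cy))$ with $c\ne0$. Hence, for $x$ uniform in $A$, all
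nontrivial Fourier coefficients of the distribution of $\Pi(x^e)$ are at most
$p^{-2\gamma n}$ in absolute value. By the Cauchy--Schwarz inequality and Parseval's
identity, the distance from the uniform distribution is at most
$p^{m/2-2\gamma n}\le p^{-\gamma n}$. The function $f_k$ is the case $m=1$.

(2) We may assume that the stated dimension is at most $n$. Take $h=k$ and
$N=\lceil(100t^2n^2)^{1/3}\rceil\le6(tn)^{2/3}$. Then $t<n$, $1<N<n$ and
$\lambda\le2\ln n$, so the hypotheses of Theorem~\ref{theorem:bias} hold. Let $T$ be
the form given by Lemma~\ref{lemma:difference} with $\sigma(x)=x^p$. If $f_k$ were
constant on a coset of a subspace $U$ of at least the stated dimension, then
$\bias_U(T)=1$. This contradicts Theorem~\ref{theorem:bias}.

The last assertion is part (1) with $\eps=\frac1{k(k+1)}$.
\end{proof}

The constant $\frac1t$ in Theorem~\ref{theorem:weyl} cannot be lowered, even for a
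fixed $p>t$. Indeed, let $K=\F_p(\theta)$, and let $U$ be spanned by the powers
$\theta^j$ with $0\le j\le(n-2)/t$. Then $\dim U\ge(n-1)/t$. The $t$th powers of the
elements of $U$ lie in a hyperplane, so $\trace(cx^t)$ vanishes on $U$ for some
$c\ne0$. A variant of this example applies to $f_k$, and it also shows that some
condition on $n$ is needed.

\begin{example}
\label{example:kummer}
Let $t=k+1$. Let $m\ge2$ divide both $n$ and $p-1$, and let $F$ be the subfield of $K$
with $[K:F]=m$. By Kummer theory $K=F(\theta)$ with $\theta^m\in F$. Then
$\theta^{p-1}\in F$, and $\trace_{K/F}(\theta^j)=0$ for $0<j<m$. Put
\[
U=\sum_{0\le j\le(m-2)/t}F\theta^j.
\]
This subspace is stable under $x\mapsto x^p$. For $x\in U$, the element
$x^{1+p+\cdots+p^k}$ is therefore a product of $t$ elements of $U$, and it lies in
$\sum_{j=0}^{m-2}F\theta^j$. Hence $f_k$, with $a=\theta$, vanishes on $U$.

If $n$ is prime, $p\equiv1\pmod n$ and $m=n$, then $\dim U\ge(n-1)/(k+1)$. So
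$\frac1{k+1}$ is the best constant in Theorem~\ref{theorem:fk} that is valid for all
$p$.

Now fix $p\equiv1\pmod{k+3}$, let $n$ be any multiple of $k+3$, and take $m=k+3$. Then
$U=F+F\theta$ has dimension $2n/(k+3)$. It contains $0$ and $1$ and generates $K$, so
it lies in no affine image of a proper subfield. For $k\ge4$ we have
$\frac2{k+3}>\frac1k$, and Conjecture~\ref{conjecture:BK} fails for all large $n$ of
this form. The smallest case is $k=4$, $p=29$.
\end{example}

For $k=2$ and $k=3$ the second construction has dimension $\frac{2n}5$ and $\frac n3$.
These are the dimensions in Theorem~\ref{theorem:BK}, so any improvement of that theorem
for all $p$ has to use more about $n$ and $U$ than the subfield condition in the
conjecture. We do not know whether the remainder in part (2) of
Theorem~\ref{theorem:fk} can be reduced to $O_k(1)$. Nor do we know whether
$\frac1{k+1}$ is the true threshold for $f_k$ when $k\ge2$, the prime $p$ is fixed, and
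$n$ runs through the primes.

\begin{thebibliography}{99}

\bibitem{BK} E. Ben-Sasson and S. Kopparty, Affine dispersers from subspace
polynomials, \emph{SIAM J. Comput.} \textbf{41} (2012), 880--914; ECCC TR10-044.

\bibitem{Bou07} J. Bourgain, On the construction of affine extractors,
\emph{Geom. Funct. Anal.} \textbf{17} (2007), 33--57.

\bibitem{Bou10} J. Bourgain, On exponential sums in finite fields, in \emph{An
Irregular Mind}, Bolyai Soc. Math. Stud. \textbf{21} (2010), 219--242.

\bibitem{CT} G. Cohen and A. Tal, Two structural results for low degree polynomials
and applications, arXiv:1404.0654.

\bibitem{DG} M. DeVos and A. Gabizon, Simple affine extractors using dimension
expansion, \emph{Proc. 25th IEEE Conference on Computational Complexity}, 2010; ECCC
TR09-063.

\bibitem{Edm} J. Edmonds, Minimum partition of a matroid into independent subsets,
\emph{J. Res. Nat. Bur. Standards Sect. B} \textbf{69B} (1965), 67--72.

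\bibitem{FLX} F. Fiedler, K. H. Leung and Q. Xiang, On Mathon's construction of maximal
arcs in Desarguesian planes II, \emph{J. Combin. Theory Ser. A} \textbf{108} (2004),
99--122.

\bibitem{Fle} T. Fleiner, A fixed-point approach to stable matchings and some
applications, \emph{Math. Oper. Res.} \textbf{28} (2003), 103--126.

\bibitem{FM} A. Frank and Z. Mikl\'os, Simple push-relabel algorithms for matroids and
submodular flows, \emph{Japan J. Indust. Appl. Math.} \textbf{29} (2012), 419--439.

\bibitem{GH} O. Geil and T. H{\o}holdt, Footprints or generalized Bezout's theorem,
\emph{IEEE Trans. Inform. Theory} \textbf{46} (2000), 635--641.

\bibitem{GR} B. Green and I. Z. Ruzsa, Sets with small sumset and rectification,
\emph{Bull. London Math. Soc.} \textbf{38} (2006), 43--52.

\bibitem{Ham} Y. O. Hamidoune, An isoperimetric method in additive theory,
\emph{J. Algebra} \textbf{179} (1996), 622--630.

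\bibitem{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, A generalization of an addition
theorem of Kneser, \emph{J. Number Theory} \textbf{97} (2002), 1--9.

\bibitem{Hru} E. Hrushovski, A new strongly minimal set, \emph{Ann. Pure Appl. Logic}
\textbf{62} (1993), 147--166.

\bibitem{LY} J. Li and T. Yang, $3.1n-o(n)$ circuit lower bounds for explicit functions,
\emph{Proc. 54th ACM Symposium on Theory of Computing}, 2022.

\bibitem{Li23} X. Li, Two source extractors for asymptotically optimal entropy, and
(many) more, \emph{Proc. 64th IEEE Symposium on Foundations of Computer Science}, 2023.

\bibitem{LZ} X. Li and Y. Zhong, Non-malleable affine extractors with small error and
complexity lower bounds, arXiv:2610.02407.

\bibitem{Ost} A. Ostafe, Polynomial values in affine subspaces of finite fields,
\emph{J. Anal. Math.} \textbf{138} (2019), 49--81; arXiv:1410.1252.

\end{thebibliography}

\end{document}
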